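# A short proof of Lipschitz regularity for total variation minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta proved that the minimizer of the Rudin–Osher–Fatemi functional inherits local and global Lipschitz regularity from the datum, in every dimension and every smooth domain. He also proved that it inherits Sobolev regularity in convex domains. We derive all three theorems, at full strength, from one identity and one integration by parts. The key is a cancellation which makes the weighted gradient a subsolution of the linearized equation, in divergence form and with no first-order terms. The same argument gives Sobolev estimates that are local or hold in non-convex domains, and the inequality $|D^su|\le|D^sf|$ between singular parts.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded smooth domain with outer unit normal $\nu$, and let $f\in L^2(\Omega)$. Throughout, $u\in BV(\Omega)\cap L^2(\Omega)$ is the unique minimizer of the functional of Rudin, Osher and Fatemi [ROF],
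$$
J(w)=TV(w)+\frac12\int_\Omega (w-f)^2,\qquad TV(w)=|Dw|(\Omega).
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Our aim is a short proof of the following result.

**Theorem** (Porretta [P, Theorems 1.1–1.3]).

**(A)** *If $f$ is Lipschitz in $B_{2R}(x_0)\subset\Omega$, then $u$ is Lipschitz in $B_R(x_0)$ and*
$$
\|\nabla u\|_{L^\infty(B_R(x_0))}\le\|\nabla f\|_{L^\infty(B_{2R}(x_0))}+\frac{C(n)}{R^2}.
$$

**(B)** *If $f\in W^{1,\infty}(\Omega)$, then $u\in W^{1,\infty}(\Omega)$ and $\|\nabla u\|_\infty\le c_1(\|\nabla f\|_\infty+c_0)$, where $c_0,c_1$ depend only on $\Omega$.*

**(C)** *If $\Omega$ is convex, $2\le p\le\infty$ and $f\in W^{1,p}(\Omega)$, then $u\in W^{1,p}(\Omega)$ and $\|\nabla u\|_p\le\|\nabla f\|_p$.*

### Previous work

Caselles, Chambolle and Novaga [CCN2] proved local Hölder and Lipschitz regularity for $n\le7$, and global results in convex domains. They used the regularity theory of sets of prescribed mean curvature. Mercier [M] proved that continuity is inherited in every dimension, and that moduli of continuity are inherited in convex domains. To our knowledge, the only previous proof of (A) and (B) in full is Porretta's, by Bernstein's method.

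Łasica and Rybka [ŁR] extended (C) to all $p\ge1$ and to general integrands by an energy method. In convex domains they also proved $|D^su|(\Omega)\le|D^sf|(\Omega)$, where $D^s$ denotes the singular part of the derivative. Both [P] and [ŁR] remark that they do not know how to localize their integral estimates. A local inequality is known for the jump parts of $Du$ and $Df$ (see [CCN1, CŁ]). Its extension to the whole singular part for $n>1$ is stated as an open question in [ŁR, GŁ].

### What is new

Fix $\kappa\ge0$ such that $\tau\cdot D\nu\,\tau\ge-\kappa|\tau|^2$ for all vectors $\tau$ tangent to $\partial\Omega$. If $\Omega$ is convex, take $\kappa=0$. Call a nonnegative function $\zeta\in C^2(\overline\Omega)$ *admissible* if
$$
\partial_\nu(\zeta^2)+\kappa\zeta^2\le0\quad\text{on }\partial\Omega .
$$
Writing $|D^2\zeta|$ for the operator norm, put
$$
K=n\big(|\nabla\zeta|^2+2\zeta|D^2\zeta|\big).
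$$

**Theorem 1.** *Let $\zeta$ be admissible and $1<p\le\infty$. Suppose that $f\in W^{1,p}(\Omega\cap U)$ for some open set $U\subset\mathbb R^n$ containing $\operatorname{supp}\zeta$. Then the measure $\zeta^2Du$ is an $L^p$ function, and*
$$
\|\zeta^2Du\|_p\le\|\zeta^2\nabla f\|_p+\|K\|_p. \tag{1}
$$

Porretta's three theorems correspond to three choices of $\zeta$.

* **(A).** Fix $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$. Take $\zeta(x)=\theta((x-x_0)/R)$ and $p=\infty$. This weight vanishes near $\partial\Omega$, and $K\le C(n)/R^2$.
* **(B).** Let $d\ge0$ be smooth on $\overline\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Since $\partial_\nu d=-1$, the weight $\zeta_0=1+\kappa d/2\ge1$ is admissible. Taking $p=\infty$ gives (B) with $c_1=\max\zeta_0^2$ and $c_0=\max K$.
* **(C).** Take $\zeta=1$, so that $K=0$.

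In (B) and (C), $Du\in L^p(\Omega)$ implies $u\in W^{1,p}(\Omega)$ by Poincaré's inequality. For finite $p$, the first two weights give local Sobolev estimates and Sobolev estimates in non-convex domains, which appear to be new.

**Comparison with [P].** We keep Bernstein's idea of differentiating a regularized equation. The proof in [P] uses two regularization parameters and needs three forms of the equation for $|\nabla u|^2$: a non-divergence form, a localized form and a divergence form. It then treats the three theorems separately:

* (B) uses the maximum principle and Hopf's lemma.
* (A) uses a second maximum principle argument, the global bound to remove a viscosity error, and three successive limits.
* (C) uses an integral argument.

Here all these estimates are replaced by Lemma 2, which rests on two applications of the product rule. There is no viscosity term and no analysis at a maximum point. A single sequence of approximations suffices, and its convergence is quantitative (Lemma 4).

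The use of the distance function to correct the boundary term is taken from [P]. The unweighted case of Lemma 2, including the use of convex test functions, is essentially the energy estimate of [ŁR]. The new ingredient is the weighted identity (6), which localizes that estimate uniformly in $p$ and so yields (A) and (B).

Sections 2 and 3 prove Theorem 1. Section 4, which is not needed for (A)–(C), answers the question on singular parts.

## 2. The estimate

For $\varepsilon>0$ let $a(\xi)=\xi/\sqrt{\varepsilon^2+|\xi|^2}$. For $g\in C^\infty(\overline\Omega)$ consider the problem
$$
v-\operatorname{div}a(\nabla v)=g\ \text{ in }\Omega,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega. \tag{2}
$$
Given a solution $v\in C^\infty(\overline\Omega)$, set
$$
W=\sqrt{\varepsilon^2+|\nabla v|^2},\qquad z=\frac{\nabla v}{W},\qquad H=\operatorname{div}z=v-g,
$$
$$
P=I-z\otimes z,\qquad A=Da(\nabla v)=\frac PW .
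$$
Then $|z|<1$, $0<P\le I$, and $z\cdot\nabla v=W-\varepsilon^2/W\ge W-\varepsilon$.

**Lemma 2.** *Let $\zeta$ be admissible, and put $V=\zeta^2W$ and $G=\zeta^2(|\nabla g|+\varepsilon)+K$. Then*
$$
V-\operatorname{div}(A\nabla V)\le G\ \text{ in }\Omega,\qquad A\nabla V\cdot\nu\le0\ \text{ on }\partial\Omega. \tag{3}
$$
*Consequently, for every convex nondecreasing $\Phi:\mathbb R\to\mathbb R$,*
$$
\int_\Omega\Phi(V)\le\int_\Omega\Phi(G). \tag{4}
$$
*In particular, $\|V\|_p\le\|G\|_p$ for $1\le p\le\infty$.*

*Proof.* Write $\eta=\zeta^2$, $(Dz)_{ij}=\partial_jz_i$ and $b=Dz\,z$. The chain rule gives $Dz=A\,D^2v$ and $\nabla W=D^2v\,z$, so $A\nabla W=b$. Since $WA=P$,
$$
A\nabla V=\eta b+\nabla\eta-(z\cdot\nabla\eta)\,z. \tag{5}
$$
By the product rule,
$$
\begin{aligned}
\operatorname{div}(\eta b)&=\eta\,z\cdot\nabla H+\eta\operatorname{tr}\big((Dz)^2\big)+b\cdot\nabla\eta,\\
\operatorname{div}\big((z\cdot\nabla\eta)z\big)&=H\,z\cdot\nabla\eta+z\cdot D^2\eta\,z+b\cdot\nabla\eta .
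\end{aligned}
$$
The two terms $b\cdot\nabla\eta$ cancel in the divergence of (5), leaving
$$
\boxed{\ \operatorname{div}(A\nabla V)=\eta\,z\cdot\nabla H+\Big[\eta\operatorname{tr}\big((Dz)^2\big)-H\,z\cdot\nabla\eta\Big]+\operatorname{tr}(PD^2\eta).\ } \tag{6}
$$
We bound the three terms on the right from below.

1. Since $H=v-g$, the first is at least $V-\eta(\varepsilon+|\nabla g|)$.
2. The matrix $Dz=A\,D^2v$ is similar to the symmetric matrix $A^{1/2}D^2v\,A^{1/2}$. Its eigenvalues are therefore real, and $\operatorname{tr}((Dz)^2)\ge H^2/n$. So the bracket is at least
$$
\frac{\zeta^2H^2}{n}-2\zeta|H||\nabla\zeta|\ \ge\ -n|\nabla\zeta|^2 .
$$
3. Since $D^2\eta\ge2\zeta D^2\zeta$ and $0<P\le I$, the last is at least $-2n\zeta|D^2\zeta|$.

Adding these bounds gives the first inequality in (3).

On $\partial\Omega$ we have $z\cdot\nu=0$. Differentiating this relation in the tangent direction $z$ gives $b\cdot\nu=-z\cdot D\nu\,z\le\kappa$. By (5), $A\nabla V\cdot\nu\le\kappa\eta+\partial_\nu\eta\le0$. This proves (3).

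In (4) we may assume, by mollification, that $\Phi$ is smooth. Convexity, (3) and integration by parts give
$$
\begin{aligned}
\int_\Omega\big(\Phi(V)-\Phi(G)\big)&\le\int_\Omega\Phi'(V)(V-G)\\
&\le\int_{\partial\Omega}\Phi'(V)\,A\nabla V\cdot\nu-\int_\Omega\Phi''(V)\,A\nabla V\cdot\nabla V\ \le\ 0 .
\end{aligned}
$$
For the last assertion take $\Phi(t)=t_+^p$, and let $p\to\infty$ for the supremum norm. ∎

## 3. Approximation and proof of Theorem 1

After rescaling, (2) is the capillarity problem, whose smooth solvability is classical (see [G]). So as not to import any gradient bound, we deduce solvability from Lemma 2 by the usual continuity method. This uses two textbook facts about uniformly elliptic equations. The same theory underlies the smoothness of the approximations in [P].

**(S) Schauder theory** ([GT, §6.7], [LU, Chapter 3]). Let $k\ge0$ and $0<\alpha<1$. Let the matrix field $B\ge\lambda I$, with $\lambda>0$, and the vector field $c$ belong to $C^{k,\alpha}(\overline\Omega)$. Then $\varphi\mapsto\varphi-\operatorname{tr}(BD^2\varphi)-c\cdot\nabla\varphi$ is an isomorphism from $\{\varphi\in C^{k+2,\alpha}(\overline\Omega):\partial_\nu\varphi=0\}$ onto $C^{k,\alpha}(\overline\Omega)$. Its inverse is bounded in terms of $k,\alpha,\lambda,\Omega$ and the norms of $B$ and $c$.

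**(H) Hölder continuity of a bounded gradient** ([LU, Chapter 10, §2]). Suppose that $v\in C^2(\overline\Omega)$, $\partial_\nu v=0$, and $|v|+|\nabla v|+|\operatorname{div}a(\nabla v)|\le M$. Then $\|v\|_{C^{1,\alpha}(\overline\Omega)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $M,\varepsilon,\Omega$.

The gradient bound is a hypothesis in (H), and none of these constants enters our estimates.

**Lemma 3.** *Problem (2) has a solution $v\in C^\infty(\overline\Omega)$.*

*Proof.* Let $T$ be the set of $t\in[0,1]$ for which (2), with datum $tg$, has a solution in $C^{2,1/2}(\overline\Omega)$. Such solutions are smooth, by repeated application of (S) to $v-\operatorname{tr}(AD^2v)=tg$. Clearly $0\in T$. The linearized operator $\varphi\mapsto\varphi-\operatorname{div}(A\nabla\varphi)$ is invertible by (S), so $T$ is open by the inverse function theorem.

Lemma 2 with the weight $\zeta_0\ge1$ bounds $\|\nabla v\|_\infty$ uniformly in $t\in T$. Since $\int_\Omega v=t\int_\Omega g$, the functions $v$ and $\operatorname{div}a(\nabla v)=v-tg$ are uniformly bounded too. By (H) and then (S), the solutions are bounded in $C^3(\overline\Omega)$. So $T$ is closed by the Arzelà–Ascoli theorem, and $1\in T$. ∎

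**Lemma 4.** *A smooth solution $v$ of (2) satisfies $\|u-v\|_2^2\le\|f-g\|_2^2+2\varepsilon|\Omega|$.*

*Proof.* We have $J(u)\le J(u+t(v-u))$. Using the convexity of $TV$, dividing by $t$ and letting $t\downarrow0$, we get
$$
\int_\Omega(u-f)(u-v)\le TV(v)-TV(u).
$$
Next, $v-g=\operatorname{div}z$ in $\Omega$ and $z\cdot\nu=0$ on $\partial\Omega$. Since $|z|\le1$ and $z\cdot\nabla v\ge|\nabla v|-\varepsilon$, integration by parts gives
$$
\int_\Omega(v-g)(v-u)=\int_\Omega z\cdot dDu-\int_\Omega z\cdot\nabla v\le TV(u)-TV(v)+\varepsilon|\Omega| .
$$
Adding the two inequalities yields $\|u-v\|_2^2\le\int_\Omega(f-g)(u-v)+\varepsilon|\Omega|$. Now apply Young's inequality. ∎

**Proof of Theorem 1.** Let $p<\infty$. Choose $g_k\in C^\infty(\overline\Omega)$ such that
$$
g_k\to f\ \text{ in }L^2(\Omega),\qquad \zeta^2\nabla g_k\to\zeta^2\nabla f\ \text{ in }L^p(\Omega).
$$
To construct them, take $\chi\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}\zeta$. Extend $\chi f$ to a function in $W^{1,p}(\mathbb R^n)\cap L^2(\mathbb R^n)$, extend $(1-\chi)f$ by zero, and mollify the sum.

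Let $v_k$ solve (2) with $g=g_k$ and $\varepsilon=1/k$. By Lemma 4, $v_k\to u$ in $L^2(\Omega)$, so $\zeta^2\nabla v_k\to\zeta^2Du$ as distributions. By Lemma 2,
$$
\|\zeta^2\nabla v_k\|_p\le\|\zeta^2\nabla g_k\|_p+\tfrac1k\|\zeta^2\|_p+\|K\|_p .
$$
Weak compactness in $L^p$ and lower semicontinuity of the norm give (1). For $p=\infty$, apply (1) with finite exponents and let the exponent tend to infinity. ∎

This completes the proof of (A), (B) and (C).

**Remark.** If $u$ minimizes $\mu\,TV(w)+\frac12\|w-f\|_2^2$ with $\mu>0$, then $u/\mu$ minimizes $J$ with datum $f/\mu$. So (1) holds with $\mu K$ in place of $K$. As in [P], all the estimates are therefore uniform for bounded $\mu$.

## 4. A by-product: the singular part

**Theorem 5.** *If $U\subset\Omega$ is open and $f\in L^2(\Omega)\cap BV(U)$, then $|D^su|\le|D^sf|$ as measures on $U$. In particular, $f\in W^{1,1}(U)$ implies $u\in W^{1,1}(U)$.*

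*Proof.* As in the one-dimensional argument of [GŁ], we detect the singular part with the functions $\Phi(t)=(t-m)_+$, $m>0$.

Write $Df=F\,dx+D^sf$ on $U$, and fix a nonnegative $\zeta\in C_c^\infty(U)$. Let $g_k=\rho_k*f$, where $\rho_k$ are standard mollifiers and $f$ is extended by zero. Let $v_k$ solve (2) with $g=g_k$ and $\varepsilon=1/k$. Then $v_k\to u$ in $L^2(\Omega)$ by Lemma 4.

For large $k$ we have $|\nabla g_k|\le\rho_k*|F|+\rho_k*|D^sf|$ on $\operatorname{supp}\zeta$. Since $\Phi$ is nondecreasing and $1$-Lipschitz, (4) gives
$$
\limsup_{k\to\infty}\int_\Omega\big(\zeta^2|\nabla v_k|-m\big)_+\le\int_U\big(\zeta^2|F|+K-m\big)_++\int_U\zeta^2\,d|D^sf|. \tag{7}
$$

Split $\zeta^2\nabla v_k=X_k+Y_k$ with $|X_k|\le m$ and $|Y_k|=(\zeta^2|\nabla v_k|-m)_+$. Along a subsequence, $X_k$ converges weakly-$*$ in $L^\infty$ to some $X$. Then $Y_k$ converges as distributions to the measure $\zeta^2Du-X\,dx$, whose singular part is $\zeta^2D^su$. By lower semicontinuity of the total mass, the left side of (7) is at least $\int_U\zeta^2\,d|D^su|$. Letting $m\to\infty$, we obtain
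$$
\int_U\zeta^2\,d|D^su|\le\int_U\zeta^2\,d|D^sf| .
$$
Let $\zeta$ increase to the indicator function of an arbitrary open subset of $U$. This gives the inequality on open sets, and outer regularity extends it to Borel sets. ∎
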